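# A one-commutator proof of the microlocal resolvent estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakamura described the wave front set of the momentum-space kernel of $(H-\lambda\mp i0)^{-1}$ for long-range Schrödinger-type operators. We give a short stationary proof in the same generality. We take the free energy as a coordinate and commute the equation with an explicit bounded weight. The free part of the commutator is then exact, and its sign follows from Plancherel's theorem. We also correct the statement: it omits certain points at which one of the two covectors vanishes, and these points occur for every nonzero potential in $C_c^\infty(\mathbb R^d)$.

## 1. Introduction

### Setting

We use the setting of [N2, §2]. All references to [N2] are to its arXiv version.

Let $M$ be a $d$-dimensional Riemannian manifold with a smooth density $m$. Points of $T^*M$ are written $(x,\xi)$, with $\xi\in M$ and $x\in T^*_\xi M$. Let $p_0\in C^\infty(M;\mathbb R)$ and $v=dp_0$. Let $V$ be a symmetric, $p_0$-bounded pseudodifferential operator with symbol in $S^{-\mu}_{1,0}$, where $0<\mu\le1$. Assume that
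$$H=p_0+V$$
is self-adjoint in $L^2(M,m)$ on the domain of multiplication by $p_0$. After a Fourier transform, this covers long-range Schrödinger operators ($M=\mathbb R^d$, $p_0=|\xi|^2/2$), higher order operators, and difference operators ($M=\mathbb T^d$).

As usual, the quantization is understood to be pseudolocal. That is, if $\chi,\psi\in C_c^\infty(M)$ and $\psi=1$ near $\operatorname{supp}\chi$, then
$$\chi V(1-\psi):H^{-1}(M)\to H^N(M)\quad\text{is bounded for all }N.\tag{1}$$
This is automatic if $M$ is compact or the quantization is properly supported. It also holds for the Euclidean operators in [N2]: there $V$ has kernel $\sum_\alpha\hat b_\alpha(\xi-\eta)\eta^\alpha$, with each $\hat b_\alpha$ of Schwartz class away from $0$.

Let $I$ be a bounded interval such that $p_0^{-1}(I)$ is compact and contains no zero of $v$. Fix $\lambda\in I\setminus\sigma_{\rm p}(H)$. The limiting absorption principle [N1, Theorem 2.1] says that
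$$(H-\lambda\mp i0)^{-1}=\lim_{\varepsilon\downarrow0}(H-\lambda\mp i\varepsilon)^{-1}\quad\text{exists in }B\bigl(H^s(M),H^{-s}(M)\bigr),\quad s>\tfrac12.\tag{2}$$
As in [N2], this defines the objects to be studied: $K^\pm(\xi,\eta)$ are the distribution kernels of these limits.

### The theorem

Let $M_\lambda=p_0^{-1}(\lambda)$ be the energy shell, and put
$$\Lambda_\pm=\{(tv(\xi),\xi):\xi\in M_\lambda,\ \pm t\ge0\},\qquad \Lambda_0=\{(0,\xi):\xi\notin M_\lambda\}.$$
Define subsets of $T^*M\times T^*M$ by
$$\begin{aligned}
\Sigma_0&=\{(x,\xi,-x,\xi):(x,\xi)\in T^*M\},\\
\Sigma_\pm&=\{(x+tv(\xi),\xi,-x,\xi):\xi\in M_\lambda,\ x\in T_\xi^*M,\ \pm t\ge0\},\\
\Sigma'_\pm&=\Lambda_\pm\times\Lambda_\pm,\\
Z_\pm&=(\Lambda_0\times\Lambda_\pm)\cup(\Lambda_\pm\times\Lambda_0).
\end{aligned}$$

**Theorem 1.** $\ \operatorname{WF}(K^\pm)\subset\Sigma_0\cup\Sigma_\pm\cup\Sigma'_\pm\cup Z_\pm$.

Theorems 1.1 and 2.1 of [N2] state this inclusion without $Z_\pm$. At a point of $Z_\pm$, one covector is zero and its base point is off the shell. At every other point, including points with a zero covector on the shell, Theorem 1 is exactly Nakamura's assertion. On $Z_\pm$ that assertion is false:

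**Proposition 2.** *Let $H=-\frac12\Delta+V(x)$, with $V\in C_c^\infty(\mathbb R^d;\mathbb R)$ not identically zero, and let $\lambda>0$. Then every nonzero point of $Z_\pm$ belongs to $\operatorname{WF}(K^\pm)$.*

So Theorem 1 is Nakamura's theorem at full strength, with a correction that cannot be avoided.

### Earlier proofs

Isozaki and Kitada [IK1, IK2] proved resolvent estimates between incoming and outgoing regions by constructing parametrices. Commutator proofs of estimates of that type are due to Mourre [Mo] and Gérard–Isozaki–Skibsted [GIS]; see also [AIIS]. Nakamura [N1] bounded the wave front set of the kernel, by a larger set, for short-range $V$. That proof also uses parametrices.

The only proof I know of the long-range result in this setting is that of [N2]. It has four parts:

1. Energy localization, using the fact that functions of $H$ are pseudodifferential operators.
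2. A reduction to the propagator $e^{-itH}$.
3. A propagation estimate uniform in time. Its observable is built by successive corrections in a two-parameter symbol class, with the sharp Gårding inequality at each stage.
4. The Jensen–Mourre–Perry local decay estimate, which controls large times.

Another possible route is through the radial estimates of Melrose [Me] and Haber–Vasy [HV]. Dyatlov and Zworski use radial estimates for the resolvent kernel of an Anosov flow [DZ1], and for zeroth order operators under different dynamical assumptions [DZ2]. That route combines an elliptic estimate, propagation of singularities, and separate estimates at the radial sets.

### What is new

The proof below uses none of items 1–4, no parametrix, and no propagation or radial point theorem. Besides (1) and (2), it needs only the composition and Sobolev continuity theorems for $S_{1,0}$ symbols.

In coordinates with $p_0-\lambda=\xi_1$, the Fourier transform turns the free operator into $-i\partial_{x_1}$. We prove an energy estimate for this transport operator in a thin backward cone, with a weight that has three properties:

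- It depends on $x$ alone, so positivity is pointwise and no Gårding inequality is needed.
- It is bounded, so no regularization is needed.
- It covers a whole backward ray, so infinity needs no separate estimate.

To my knowledge, this proof and the correction in Proposition 2 are new. The underlying ideas have precedents. Monotone commutants, nested cutoffs and the favourable sign of $\varepsilon$ are standard in the positive commutator method [GIS, Me, DZ2]. Testing a kernel on $h$-dependent sources is as in [DZ1]. The coordinate $\xi_1=p_0-\lambda$ is used in [N1] for the free resolvent. Widening cones and bounded monotone factors appear, in time-dependent form, in [N2].

## 2. Conventions and standard facts

We use the sign convention of [N1, N2]. On $\mathbb R^d$, put
$$\check u(x)=(2\pi)^{-d/2}\int e^{ix\cdot\xi}u(\xi)\,d\xi,\qquad \|u\|_r=\|\langle x\rangle^r\check u\|_{L^2}.$$
The inner product is linear in its first argument. We write $b(X)$ for the operator that multiplies $\check u$ by $b(x)$. Multiplication by $\xi_1$ acts on $\check u$ as $-i\partial_1$, so
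$$i[\xi_1,b(X)]=(\partial_1b)(X).\tag{3}$$

By the definition of the wave front set, a nonzero point $(x^0,\xi^0,y^0,\eta^0)$ lies outside $\operatorname{WF}(K)$ if, in local coordinates, there are cutoffs with $\varphi_1(\xi^0)=\varphi_2(\eta^0)=1$ such that
$$\iint e^{i(x\cdot\xi+y\cdot\eta)/h}\varphi_1(\xi)\varphi_2(\eta)K(\xi,\eta)\,d\xi\,d\eta=O(h^\infty),\qquad 0<h\le1,\tag{4}$$
uniformly for $(x,y)$ near $(x^0,y^0)$.

**Calculus.** Let $S^k$ be the class of symbols with $|\partial_x^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\langle x\rangle^{k-|\alpha|}$, and let $\Psi^k$ be the corresponding operators on $\mathbb R^d_\xi$. We use two facts [H, Theorems 18.1.8 and 18.1.13], both uniform over bounded sets of symbols:

- Operators in $\Psi^k$ map $H^r$ to $H^{r-k}$.
- $\Psi^k\Psi^l\subset\Psi^{k+l}$, with the usual symbol expansion. In particular, $[\Psi^k,\Psi^l]\subset\Psi^{k+l-1}$.

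Suppose that $a=a(x)\in S^0$ vanishes near $0$. Then $|x|\ge c/h$ on the support of $a(hx)$, so
$$h^{-k}a(hX)\ \text{ is bounded in }\Psi^k\text{ for every }k\ge0.\tag{5}$$

Call a family of operators *negligible* if its norm from $H^{-1}$ to $H^1$ is $O(h^\infty)$. We have the following rule.

**(N)** *Consider a finite product of families, each bounded in some $\Psi^k$. If one factor is $a(hX)$ as in (5), and some two factors have symbols with disjoint supports, then the product is negligible.*

Indeed, every term of the symbol expansion vanishes. By (5), $h^{-k}$ times the product is therefore bounded in $\Psi^{-2}$ for every $k\geq 0$.

**Wave packets.** Let $\varphi\in C_c^\infty(\mathbb R^d)$, and let $q$ range over a bounded set. The packet $e=e^{-iq\cdot\xi/h}\varphi$, centred at $q$, satisfies $\check e(x)=\check\varphi(x-q/h)$. Since $\check\varphi$ is a Schwartz function, for any fixed bounded function $b$ we have
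$$\|e\|_1=O(h^{-1}),\qquad \|b(hX)e\|_1=O(h^\infty)\ \text{ if }\operatorname{dist}(q,\operatorname{supp}b)\ge c>0.\tag{6}$$

## 3. Proof of Theorem 1

Put $s=(1+\mu)/2\in(\frac12,1]$.

### Step 1. Symmetry and coordinates

Define $\bar Hu=\overline{H\bar u}$. This operator satisfies the same hypotheses as $H$, with the same $p_0$. The kernel of $(\bar H-\lambda-i0)^{-1}$ is
$$\overline{K^-(\xi,\eta)}=K^+(\eta,\xi).$$
Complex conjugation reverses covectors, so the first expression shows that it suffices to treat $K^+$. The second allows us to exchange the two factors of $T^*M\times T^*M$. This exchange preserves each of $\Sigma_0,\Sigma_+,\Sigma_+',Z_+$.

Fix a nonzero point $(x^0,\xi^0,y^0,\eta^0)$ outside these four sets. At least one of its two components lies outside $\Lambda_+\cup\Lambda_0$, so we may assume that
$$(x^0,\xi^0)\notin\Lambda_+\cup\Lambda_0 .$$

Choose a chart near $\xi^0$ and a set $\gamma\subset\mathbb R^d$ as follows.

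- *Off shell* ($\xi^0\notin M_\lambda$): take a chart disjoint from $M_\lambda$, and put $\gamma=\{x^0\}$.
- *On shell* ($\xi^0\in M_\lambda$): since $dp_0(\xi^0)\neq0$, there is a chart in which $p_0-\lambda=\xi_1$. There $v=(1,0,\dots,0)$. Put $\gamma=\{x^0-tv:t\ge0\}$.

Near $\eta^0$, use the same chart if $\eta^0=\xi^0$, and a disjoint chart otherwise. Our assumptions on the point give
$$0\notin\gamma,\qquad\text{and}\qquad -y^0\notin\gamma\ \text{ if }\eta^0=\xi^0.\tag{7}$$

We may assume that $m$ is Lebesgue measure in these charts. To arrange this, conjugate $H$ by a smooth positive function equal to $1$ outside a compact set. This changes neither the hypotheses nor the wave front set.

### Step 2. Cutoffs around $\gamma$

Let $0<\delta\le\frac14$. Choose smooth nonincreasing functions $\theta_0,\theta_1,\dots$ on $\mathbb R$, equal to $1$ on $(-\infty,\delta]$ and to $0$ on $[2\delta,\infty)$, with $\theta_j=1$ near $\operatorname{supp}\theta_{j+1}$. Write $x-x^0=z=(z_1,z')$ and $\ell=1-z_1$. Define
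$$\chi_j(\xi)=\theta_j(|\xi-\xi^0|),\qquad
a_j(x)=\begin{cases}\theta_j(|z|)&\text{off shell},\\ \theta_j(z_1)\,\theta_j(|z'|/\ell)&\text{on shell}.\end{cases}$$
The last expression means $0$ for $z_1\ge2\delta$. If $d=1$, read $z'=0$.

On shell, $\ell\ge\frac12$ and $|z'|\le\ell/2$ on $\operatorname{supp}a_j$, so $\ell$ is comparable to $\langle x\rangle$ there. The first factor of $a_j$ equals $1$ for $\ell\ge1$. The second is smooth and homogeneous of degree $0$ in $(\ell,z')$. Hence $a_j\in S^0$. Both factors are nonincreasing in $x_1$, so $\partial_1a_j\le0$.

In both cases $a_j\in S^0$, $a_j=1$ for $|z|\le\delta/2$, and $a_j=1$ near $\operatorname{supp}a_{j+1}$. The support of $a_0$ lies in $\{|z|\le2\delta\}$ off shell, and in $\{z_1\le2\delta,\ |z'|\le2\delta\ell\}$ on shell. These closed sets decrease to $\gamma$ as $\delta\downarrow0$. By (7), we can fix $\delta$ so small that the ball $|\xi-\xi^0|\le2\delta$ lies in the chart and
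$$0\notin\operatorname{supp}a_0,\qquad\text{and}\qquad -y^0\notin\operatorname{supp}a_0\ \text{ if }\eta^0=\xi^0.\tag{8}$$

Set
$$A_j=a_j(hX)\chi_j .$$
Since $1-A_j=(1-a_j(hX))+a_j(hX)(1-\chi_j)$, rule (N) shows that
$$T(1-A_j)\ \text{ is negligible}\tag{9}$$
whenever $T$ is a product of bounded pseudodifferential families that includes the factors $a_{j+1}(hX)$ and $\chi_{j+1}$.

### Step 3. The localized equation

Take $\varphi_2\in C_c^\infty$ supported in the chart at $\eta^0$, with $\varphi_2(\eta^0)=1$. Take a real $\psi\in C_c^\infty$ supported in the chart at $\xi^0$, with $\psi=1$ near $\operatorname{supp}\chi_0$. For $y$ in a small neighbourhood of $y^0$ and $0<\varepsilon\le1$, put
$$f=e^{iy\cdot\eta/h}\varphi_2(\eta),\qquad U=(H-\lambda-i\varepsilon)^{-1}f,\qquad u=\psi U\in L^2(\mathbb R^d).$$
*All estimates below are uniform in $y$ and $\varepsilon$.*

The operators $p=\psi\,(p_0-\lambda)\in\Psi^0$ and $W=\psi V\psi\in\Psi^{-\mu}$ are bounded and self-adjoint on $L^2(\mathbb R^d)$. Let
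$$g=(p+W-i\varepsilon)u .$$
We claim that
$$\|u\|_{-s}+\|g\|_{-s}=O(h^{-1}),\qquad \|A_jg\|_s=O(h^\infty)\quad\text{for every }j.\tag{10}$$

By (2) and (6), $U=O(h^{-1})$ in $H^{-s}(M)$, which gives the first bound. For the second, write
$$A_jg=a_j(hX)\chi_jf-a_j(hX)\,\chi_jV(1-\psi^2)U .$$
If $\eta^0\ne\xi^0$, then $\chi_jf=0$. Otherwise $\chi_jf$ is a wave packet centred at $-y$, and the first term is $O(h^\infty)$ by (6) and (8). By (1), $\chi_jV(1-\psi^2)U$ is $O(h^{-1})$ in every $H^N$. So the second term is $O(h^\infty)$ by (5).

### Step 4. The estimate

We prove that, for every $j\ge0$,
$$\|A_{j+1}u\|_{-s}\le C_j\,h^{\mu/2}\|A_ju\|_{-s}+O(h^\infty).\tag{11}$$
Write $A=A_{j+1}$, $B=A_j$, $a=a_{j+1}$ and $\chi=\chi_{j+1}$.

**Off shell.** The functions $r=\psi/(p_0-\lambda-i\varepsilon)$ form a bounded set in $C_c^\infty$. By (9) and (10),
$$Au=Ar(g-Wu)=ArBg-ArWBu+O(h^\infty)\quad\text{in }H^{-s}.$$
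Here $Bg=O(h^\infty)$ by (10), and $h^{-\mu}ArW$ is bounded in $\Psi^0$ by (5). This gives (11).

**On shell.** Put $\rho=(2-\ell^{-\mu})a_0\in S^0$. It is nonnegative, because $\ell\ge\frac12$ on its support and $\mu\le1$. Define
$$G=A^*\rho(hX)A=\chi\,w(hX)\,\chi,\qquad w=(2-\ell^{-\mu})\,a^2 .$$
Then $G\ge0$, and $G$ is bounded in $\Psi^0$. Since $(p+W)u=g+i\varepsilon u$ and all the operators are bounded on $L^2$,
$$\langle i[p+W,G]u,u\rangle=2\operatorname{Im}\langle Gg,u\rangle+2\varepsilon\langle Gu,u\rangle .$$
The last term is nonnegative. Also $\langle Gg,u\rangle=\langle\rho(hX)Ag,Au\rangle=O(h^\infty)$ by (10). Hence, with $E=i[W,G]$,
$$-\langle i[p,G]u,u\rangle\le\langle Eu,u\rangle+O(h^\infty).\tag{12}$$

*The left side of (12).* We have $\partial_1a\le0$. By (8), $\ell\le C|x|$ on $\operatorname{supp}a$. Therefore
$$-\partial_1w\ge\mu\,\ell^{-1-\mu}a^2\ge c\,|x|^{-1-\mu}a^2 .$$
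Rescaling and using $1+\mu=2s$, we get
$$-\partial_1\bigl[w(hx)\bigr]\ge c\,h^{-\mu}\langle x\rangle^{-2s}a(hx)^2 .$$
Since $p\chi=\xi_1\chi$, formula (3) and Plancherel's theorem give
$$-\langle i[p,G]u,u\rangle=-\int\partial_1\bigl[w(hx)\bigr]\,\bigl|(\chi u)^\vee(x)\bigr|^2dx\ \ge\ c\,h^{-\mu}\|Au\|_{-s}^2 .$$

*The right side of (12).* The operator $E$ is self-adjoint and bounded in $\Psi^{-1-\mu}=\Psi^{-2s}$. It is therefore uniformly bounded from $H^{-s}$ to $H^s$. By (9), $E(1-B)$ is negligible. Using (10), we obtain
$$\begin{aligned}\langle Eu,u\rangle&=\langle EBu,Bu\rangle+\langle E(1-B)u,u\rangle+\langle Bu,E(1-B)u\rangle\\&\le C\|Bu\|_{-s}^2+O(h^\infty).\end{aligned}$$

Inserting these two bounds in (12) proves (11).

### Step 5. Conclusion

By (10), (11) and induction,
$$\|A_ju\|_{-s}=O(h^{j\mu/2-1})\quad\text{for every }j .$$

Take a real $\varphi_1\in C_c^\infty(\{|\xi-\xi^0|<\delta\})$ with $\varphi_1(\xi^0)=1$. For $|x-x^0|\le\delta/4$, let $e=e^{-ix\cdot\xi/h}\varphi_1$. For every $j$ we have $\chi_je=e$, and $a_j=1$ on the ball of radius $\delta/4$ about $x$. So (6) gives
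$$\langle u,e\rangle=\langle A_ju,e\rangle+\bigl\langle\chi_ju,(1-a_j(hX))e\bigr\rangle=O(h^{j\mu/2-2}).$$
Since $j$ is arbitrary, $\langle u,e\rangle=O(h^\infty)$, uniformly in $x$, $y$ and $\varepsilon$.

Now fix $h$ and let $\varepsilon\downarrow0$. By (2), $\langle u,e\rangle$ converges to the integral in (4) with $K=K^+$. Thus (4) holds, and $(x^0,\xi^0,y^0,\eta^0)\notin\operatorname{WF}(K^+)$. ∎

## 4. The set $Z_\pm$ cannot be omitted

This section is not used in the proof of Theorem 1.

**Proof of Proposition 2.** Here $p_0=|\xi|^2/2$, and $H$ has no positive eigenvalues. In position space, let $R$ and $R_0$ be the resolvents of $H$ and $-\frac12\Delta$ at $\lambda+i\varepsilon$, and put $T=V-VRV$. The resolvent identity gives
$$R=R_0-R_0TR_0,\qquad (1+VR_0)T=V.\tag{13}$$
With $e_\eta(x)=e^{ix\cdot\eta}$, the momentum-space kernel of $T$ is
$$(2\pi)^{-d}\int e^{-ix\cdot\xi}\,(Te_\eta)(x)\,dx .$$
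Since $V$ has compact support, this is an entire function of $(\xi,\eta)$. By (2), it converges locally uniformly on $\mathbb C^{2d}$, as $\varepsilon\downarrow0$, to an entire function $\tau(\xi,\eta)$.

Fix $\eta^0\in M_\lambda$. At $\varepsilon=0$, the second identity in (13) gives $(1+VR_0)Te_{\eta^0}=Ve_{\eta^0}\ne0$. Hence $Te_{\eta^0}\neq0$, and $\tau(\cdot,\eta^0)$ is not identically zero. By analyticity, the points $\xi^0\notin M_\lambda$ with $\tau(\xi^0,\eta^0)\ne0$ are dense in $\mathbb R^d$.

The kernel of $R_0$ is supported on the diagonal. So near any such $(\xi^0,\eta^0)$, the first identity in (13) gives
$$K^+(\xi,\eta)=-\frac{\tau(\xi,\eta)}{p_0(\xi)-\lambda}\cdot\frac1{p_0(\eta)-\lambda-i0}.$$
The first factor is smooth and nonvanishing. In suitable coordinates the second is $(\eta_1-i0)^{-1}$, whose transform in $\eta_1$ is a nonzero multiple of the indicator function of $(0,\infty)$. Therefore
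$$(0,\xi^0,tv(\eta^0),\eta^0)\in\operatorname{WF}(K^+)\qquad\text{for all }t>0 .$$
Wave front sets are closed, so this holds for every $\xi^0$.

This covers the nonzero points of $\Lambda_0\times\Lambda_+$. The symmetries of Step 1, which replace $V(x)$ by $V(-x)$, give the remaining nonzero points of $Z_+$ and $Z_-$. ∎

Points of $Z_\pm$ have exactly one base point on the shell, so none lies in $\Sigma_0\cup\Sigma_\pm\cup\Sigma'_\pm$. They are lost in [N2, §3.3]. In the notation used there, $f(H)\mathrm{Op}^h(a_2)$ is said to be $O(h^\infty)$ whenever $a_2$ is supported off the shell. That argument also needs $a_2$ to vanish near the zero section, as in (5).

The correction does not affect the two-sided Isozaki–Kitada estimates deduced in [N2, Corollaries 1.2 and 2.2]. Every nonzero point of $Z_\pm$ has a nonzero component in $\Lambda_\pm$. The cutoffs in those corollaries remove it for the same reason that they remove $\Sigma'_\pm$.
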